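\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Vect}{\operatorname{Vect}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\holim}{\operatorname{holim}}
\newcommand{\hocolim}{\operatorname{hocolim}}
\newcommand{\rku}{\widetilde{ku}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Vector bundles and spectral complexes]{Vector bundles over
Davis-Januszkiewicz spaces and the connective $K$-homology of spectral complexes}
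\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Chern classes of a complex vector bundle over the Davis-Januszkiewicz space
of a simplicial complex define a branched cover of that complex. In an optimal
stable range we classify the bundles with prescribed Chern classes by the
connective $K$-homology of this cover, and we do the same for torus equivariant
bundles over moment angle complexes and quasitoric manifolds.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

The Davis-Januszkiewicz space $DJ(K)$ of a finite simplicial complex $K$ has the
Stanley-Reisner algebra $\Z[K]$ as its integral cohomology. It carries a
distinguished complex vector bundle $\lambda$, whose total Chern class is the
product of the elements $1+v_i$, where the $v_i$ are the generators of $\Z[K]$
\cite{daja}. Notbohm proved that splittings of $\lambda$ detect the colorings of
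$K$ \cite{no2}, and that a bundle with the Chern classes of $\lambda$ is
determined by its rank \cite{no3}.

Here we study arbitrary complex vector bundles over $DJ(K)$. We ask which
elements of $\Z[K]$ are total Chern classes, how many bundles share a given one,
and which summands these bundles have. It turns out that $\lambda$ is not
typical. The Chern classes define a branched cover of $K$ together with a cycle
on it. In a stable range, a bundle is the same thing as a lift of this cycle to
connective $K$-homology, profinitely completed. There may be no lift, and there
may be uncountably many.

We need some notation. Let $K$ be an $(n-1)$-dimensional complex with vertex set
$[m]=\{1,\dots,m\}$; the empty set counts as a face. The torus $T=T^m$ acts on
the moment angle complex $Z_K$, and $DJ(K)=ET\times_T Z_K$. The isotropy groups
are the coordinate subtori $T^\alpha$ for $\alpha\in K$. We identify a character
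of $T^\alpha$ with a function $\chi\in\Z^\alpha$, and also with the linear form
$\sum_{i\in\alpha}\chi(i)v_i$.

A {\it weight system} $w$ on $K$ is a family of finitely supported functions
$w_\alpha\colon \Z^\alpha\to\Z_{\geq 0}$, $\alpha\in K$, such that
$$
w_\alpha(\chi)=\sum_{\chi'|_\alpha=\chi} w_\beta(\chi')
\qquad\text{whenever } \alpha\subseteq\beta .
$$
In other words, it is a compatible family of representations of the tori
$T^\alpha$. Their common dimension $r$ is the {\it rank} of $w$. The total Chern
class $c(w)\in\Z[K]$ is the element which restricts to
$\prod_\chi(1+\chi)^{w_\alpha(\chi)}$ on each $BT^\alpha$. By unique
factorization, $r$ and $c(w)$ determine $w$.

Every $T$-equivariant complex vector bundle over $Z_K$ has a weight system. So
does every complex vector bundle over $DJ(K)$, by Theorem \ref{facts}(i). We
write $\Vect^T_w(Z_K)$ and $\Vect_w(DJ(K))$ for the sets of isomorphism classes
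with weight system $w$. The second set consists precisely of the bundles of rank
$r$ with total Chern class $c(w)$.

The {\it spectral complex} $S(w)$ is the simplicial complex whose faces are the
graphs $\{(i,\chi(i)): i\in\alpha\}$ of the characters with $w_\alpha(\chi)>0$.
Its projection to $K$ is non degenerate. We call $w$ {\it stable} if
\begin{equation}\label{range}
2\,w_\alpha(\chi)\ \geq\ n-|\alpha|
\end{equation}
for every face $\chi$ of $S(w)$, including the empty one. We call $w$ {\it almost
stable} if this holds with $n-|\alpha|-1$ on the right. For example, $nw$ is
always stable.

Suppose that $K$ triangulates an oriented sphere. We orient the top dimensional
faces of $S=S(w)$ by means of the projection. Their sum, with the multiplicities
$w_\alpha(\chi)$, is a cycle and defines a class $[w]\in H_{n-1}(S;\Z)$. Let $ku$
denote connective complex $K$-theory, let $\rku_*(S)$ be the kernel of
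$ku_*(S)\to ku_*(\mathrm{pt})$, and let $h$ be the natural map to integral
homology. We put $\Zh=\prod_p\Z^\wedge_p$.

\begin{thm}\label{main}
Let $K$ be an oriented triangulated $(n-1)$-sphere, $n\geq2$, and let $w$ be a
weight system of positive rank with spectral complex $S$. There are invariants
\begin{align*}
\kappa\colon \Vect^T_w(Z_K)&\lra \{x\in\rku_{n-1}(S): h(x)=[w]\},\\
\hat\kappa\colon \Vect_w(DJ(K))&\lra \{x\in\rku_{n-1}(S)\otimes\Zh: h(x)=[w]\},
\end{align*}
which are compatible with the Borel construction and have the following
properties.
\begin{enumerate}
\item[(i)] If $w$ is stable, both maps are bijections.
\item[(ii)] If $w$ is almost stable, both maps are surjections.
\item[(iii)] For arbitrary $w$, two bundles $\xi$ and $\eta$ have the same
invariant if and only if $\xi\oplus\xi^{\oplus n}\cong\eta\oplus\xi^{\oplus n}$.
\end{enumerate}
\end{thm}

We prove a version for all finite complexes $K$ (Theorem \ref{general}). Neither
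range can be improved (Example \ref{sharp}). Outside these ranges we do not
classify the bundles, but the existence of a lift of $[w]$ remains a necessary
condition.

A quasitoric manifold $M^{2n}$ is the quotient of a moment angle complex $Z_K$ by
a freely acting subtorus. The $T^n$-bundles over $M^{2n}$ are therefore the same
as the $T$-bundles over $Z_K$.

\begin{cor}\label{quasitoric}
Let $M^{2n}$ be a quasitoric manifold, $n\geq 2$, and let $w$ be a weight system
of positive rank on the associated complex $K$.
\begin{enumerate}
\item[(i)] If $n\leq 4$, then $w$ is realized by a $T^n$-bundle over $M^{2n}$.
\item[(ii)] If $n=3$ and $S(w)$ has $s$ components, then the $T^3$-bundles with
weight system $w$ are classified by $\Z^{s-1}$, and the bundles over $DJ(K)$ by
$\Zh^{s-1}$.
\item[(iii)] If $w$ is stable and realized, then $\Vect_w(DJ(K))$ is finite when
$\widetilde H_{n-1-2j}(S(w);\Q)=0$ for all $j\geq1$, and uncountable otherwise.
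\end{enumerate}
\end{cor}

There is no restriction on the cycles which occur, even for the boundary
$\partial\Delta[n+1]$ of the $n$-simplex, which belongs to $\C P^n$. The
realization of Chern classes thus contains the $K$-theoretic form of Steenrod's
problem on the realization of cycles.

\begin{thm}\label{universal}
Let $K=\partial\Delta[n+1]$, $n\geq2$. For every closed oriented
$(n-1)$-dimensional pseudomanifold $X$ there is a weight system $w_X$ on $K$ such
that $S(w_X)$ is a subdivision of $X$ and $[w_X]=[X]$. These have the following
properties.
\begin{enumerate}
\item[(i)] If $X$ is a connected spin$^c$ manifold and $2k\geq n-1$, then the
$T^n$-bundles over $\C P^n$ with weight system $kw_X$ correspond bijectively to
the complex vector bundles of rank $k$ over $X$ whose twisted Dirac operator has
index zero.
\item[(ii)] If $X$ is a smooth manifold without spin$^c$ structure, then no odd
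power of $c(w_X)$ is the total Chern class of a vector bundle over $DJ(K)$, of
any rank.
\item[(iii)] For every prime $p$ with $2p+2\leq n$ there is an $X$ such that
$c(w_X)^k$ can be a total Chern class only if $p$ divides $k$.
\end{enumerate}
\end{thm}

For arbitrary complexes the classification has the following consequences. Part
(iii) leads back to colorings (Example \ref{colorings}).

\begin{thm}\label{splitting}
Let $K$ be a finite simplicial complex of dimension $n-1$.
\begin{enumerate}
\item[(i)] There is an integer $N>0$, depending only on $n$, such that $Nw$ is
realized by a $T$-bundle over $Z_K$ for every weight system $w$.
\item[(ii)] For every complex vector bundle $\xi$ over $DJ(K)$ there are sums of
line bundles $\eta$ and $\eta'$ with $\xi\oplus\eta\cong\eta'$. The Grothendieck
ring of complex vector bundles over $DJ(K)$ is
$$
\Z[x_1^{\pm1},\dots,x_m^{\pm1}]\Big/
\Big(\prod_{i\in\mu}(x_i-1):\mu\notin K\Big).
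$$
\item[(iii)] Let $\xi$ be a bundle over $DJ(K)$ whose weight system $w$ satisfies
\eqref{range} with strict inequalities. Then the isomorphism classes of line
bundles which split off $\xi$ correspond bijectively to the simplicial sections
of $S(w)\to K$.
\end{enumerate}
\end{thm}

The spectral complex is the simplicial form of the branched cover of a fan which
Payne attached to an algebraic toric vector bundle \cite{payne}. Suen studied the
algebraic realization of such covers from the viewpoint of mirror symmetry
\cite{suen}, and Theorem \ref{universal}(i) is a topological counterpart of that
picture. Algebraic toric bundles are described by Klyachko's filtrations
\cite{klyachko}. In the topological setting, Hambleton and Hausmann describe
equivariant bundles by isotropy representations \cite{haha}; see also
\cite{cugh}. Our passage from $DJ(K)$ to a homotopy limit follows the method of
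\cite{jmo} and \cite{no3}, and Theorem \ref{splitting}(ii) is an analogue of a
theorem of Jackowski and Oliver for classifying spaces \cite{jaol}. The new step
is to compare this homotopy limit with Segal's configuration model for $ku$
\cite{segal3} and to evaluate it by duality on $K$.

Section \ref{models} expresses both sets of bundles as homotopy limits. In
Section \ref{constructions} we construct the invariants and the weight systems
$w_X$. Section \ref{mainproof} proves Theorem \ref{main} and its corollary, and
Section \ref{applications} proves the other two theorems.

Throughout, $K$ has $m$ vertices and dimension $n-1\geq 0$. Vector bundles are
complex and of finite rank.

\section{Models for the sets of bundles}\label{models}

A {\it diagram} $F$ is a contravariant functor on the poset of faces of $K$. It
has a map $F(\beta)\to F(\alpha)$ for each inclusion $\alpha\subseteq\beta$. Let
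$P_\alpha$ be the order complex of the faces containing $\alpha$. This is a cone
of dimension at most $n-|\alpha|$, whose base is the union of the $P_\beta$ with
$\beta\supsetneq\alpha$. In particular $P=P_\emptyset$ is the cone on $|K|$.

The homotopy limit $\holim F$ of Bousfield and Kan \cite{boka} is the space of
families of maps $\phi_\alpha\colon P_\alpha\to F(\alpha)$ such that, for
$\alpha\subseteq\beta$, the restriction $\phi_\alpha|_{P_\beta}$ is the composite
of $\phi_\beta$ with $F(\beta)\to F(\alpha)$. We call a map {\it $j$-connected}
if its homotopy fibers are $(j-1)$-connected.

\begin{lem}\label{connectivity}
Let $f\colon F\to G$ be a map of diagrams of spaces and let $j\geq0$. If each
$f(\alpha)$ is $(n-|\alpha|+j)$-connected, then $\holim f$ is $j$-connected.
\end{lem}

\begin{proof}
We may assume that each $f(\alpha)$ is a fibration. For $i\leq j$ we have to lift
a map $D^i\to\holim G$, extending a given lift over $S^{i-1}$. We construct the
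maps $D^i\times P_\alpha\to F(\alpha)$ by downward induction on $|\alpha|$. At
the face $\alpha$ the lift is prescribed on $S^{i-1}\times P_\alpha$ and on
$D^i\times P_\beta$ for $\beta\supsetneq\alpha$. The remaining cells have
dimension at most $n-|\alpha|+j$, so the lift extends.
\end{proof}

We use the original model $Z_K=(T\times P)/\!\sim$, where $(t,x)\sim(t',x)$ if
$x\in P_\alpha$ and $t^{-1}t'\in T^\alpha$ for some face $\alpha$
\cite[Section 4]{daja}, \cite[Chapter 6]{bupa}. Put $BT^\alpha=ET/T^\alpha$. For
a $T$-space $Y$ and a space $Y'$, the definitions give
\begin{equation}\label{mapping}
\begin{aligned}
\Map^T(Z_K,Y)&=\holim_\alpha Y^{T^\alpha},\\
\Map(DJ(K),Y')&=\holim_\alpha\Map(BT^\alpha,Y').
\end{aligned}
\end{equation}

Let $\cU$ be the orthogonal sum of countably many copies of every character of
$T$. The Grassmannian $\Gr_r(\cU)$ classifies $T$-bundles of rank $r$ over
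compact $T$-spaces \cite{segal1}. For a weight system $w$ of rank $r$, let
$F_w(\alpha)\subseteq\Gr_r(\cU)^{T^\alpha}$ be the component of the subspaces on
which $T^\alpha$ acts with multiplicities $w_\alpha$. These spaces form a diagram
under inclusion. The isotypic decomposition shows that
$$
F_w(\alpha)\simeq\prod_\chi BU(w_\alpha(\chi)),
$$
which is the classifying space of the centralizer of $w_\alpha$ in $U(r)$.

For a simply connected space $Y$ of finite type, let $Y^\wedge=\prod_pY^\wedge_p$
be the product of its $p$-completions. Then $\pi_*(Y^\wedge)=\pi_*(Y)\otimes\Zh$.
We need the following theorem of Notbohm, which extends work of Dwyer and
Zabrodsky \cite{dwza}.

\begin{thm}[{\cite{no1}, see also \cite[Theorem 3.2]{jmo}}]\label{facts}
Let $H$ be a torus.
\begin{enumerate}
\item[(i)] The assignment $\rho\mapsto B\rho$ is a bijection from the isomorphism
classes of $r$-dimensional unitary representations of $H$ to $[BH,BU(r)]$.
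\item[(ii)] Let $C$ be the centralizer of $\rho$. For every prime $p$, the
homomorphism $C\times H\to U(r)$ induces a weak equivalence from $BC^\wedge_p$ to
the component of $B\rho$ in $\Map(BH,BU(r)^\wedge_p)$.
\end{enumerate}
\end{thm}

\begin{prop}\label{holim}
For every weight system $w$ there are bijections
$$
\Vect^T_w(Z_K)\cong\pi_0\holim F_w,\qquad
\Vect_w(DJ(K))\cong\pi_0\holim F_w^\wedge ,
$$
under which the Borel construction is induced by $F_w\to F_w^\wedge$.
\end{prop}

\begin{proof}
The first bijection follows from \eqref{mapping} with $Y=\Gr_r(\cU)$.

For the second we apply $\Map(DJ(K),-)$ to the arithmetic square of $BU(r)$. This
gives a homotopy pullback square. Via the Chern classes, the rationalizations of
$BU(r)$ and $BU(r)^\wedge$ are $\prod_{i=1}^rK(\Q,2i)$ and
$\prod_{i=1}^rK(\Q\otimes\Zh,2i)$. The cohomology of $DJ(K)$ is free, of finite
type, and concentrated in even degrees. Hence each component of the space of maps
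into the second product is simply connected, and the square remains a pullback on
$\pi_0$. It follows that
$$
[DJ(K),BU(r)]\lra[DJ(K),BU(r)^\wedge]
$$
is injective. Its image consists of the maps whose Chern classes lie in the
subring $\Z[K]$ of $\Zh[K]$.

Let $M_w(\alpha)$ be the component of $\Map(BT^\alpha,BU(r)^\wedge)$ given by the
representation $w_\alpha$. An element of $\Zh[K]$ is determined by its
restrictions to the faces. Every point of $\holim M_w$ is therefore a map with
total Chern class $c(w)$. Together with Theorem \ref{facts}(i) this shows that
$\Vect_w(DJ(K))\cong\pi_0\holim M_w$.

Choose a map $b\colon ET\times_T\Gr_r(\cU)\to BU(r)$ which classifies the Borel
construction of the tautological bundle. A subspace $V\in F_w(\alpha)$ defines
the map $BT^\alpha\to BU(r)$, $[e]\mapsto b[e,V]$. We obtain a map of diagrams
$F_w\to M_w$, which induces the Borel construction on homotopy limits. At the
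face $\alpha$, its adjoint classifies the sum over all $\chi$ of the tautological
bundle of $BU(w_\alpha(\chi))$ tensored with the line bundle of $\chi$. So it is
the map of Theorem \ref{facts}(ii). Since $p$-completion is functorial, the
diagrams $F_w^\wedge$ and $M_w$ are weakly equivalent under $F_w$.
\end{proof}

\section{Geometric constructions}\label{constructions}

A {\it complex over $K$} is a family $S$ of finite nonempty sets
$S_\alpha\subset\Z^\alpha$, $\alpha\in K$, which is closed under restriction. It
is a diagram of sets, and the graphs of its elements form a simplicial complex,
also denoted by $S$. We define the spectrum
$$
D(S)=\holim_\alpha\Sigma^\infty (S_\alpha)_+ .
$$
This is a finite homotopy limit. So $D(S)$ is a finite spectrum, and
$E\wedge D(S)\simeq\holim_\alpha E\wedge(S_\alpha)_+$ for every spectrum $E$.
Writing $\Z\{A\}$ for the free abelian group on a set $A$, we get
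$$
H_{-i}(D(S))={\lim_\alpha}^i\ \Z\{S_\alpha\}.
$$
These groups vanish unless $0\leq i\leq n$. A weight system $w$ with
$S(w)\subseteq S$ is an element of $H_0(D(S))$.

We recall Segal's model for $ku$ \cite{segal2,segal3}. For a finite set $A$, let
$\cC(A)$ be the space of families $(V_a)_{a\in A}$ of mutually orthogonal finite
dimensional subspaces of $\cU$. The action of $T$ is ignored here. A map of sets
acts by taking orthogonal sums over its fibers. If we add a base point and
discard the subspaces sent to it, $\cC$ becomes a special $\Gamma$-space whose
spectrum is $ku$. Evaluating it on the spaces $A_+\wedge S^j$ gives a functorial
model for $ku\wedge A_+$ and a natural map
$$
\cC(A)\lra\Omega^\infty(ku\wedge A_+).
$$
Up to homotopy this is the product, indexed by $A$, of the group completion maps
$\coprod_kBU(k)\to\Z\times BU$.

Suppose that $S(w)\subseteq S$. We send $V\in F_w(\alpha)$ to the family of its
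isotypic summands. This defines a weak equivalence from $F_w(\alpha)$ to the
component of $\cC(S_\alpha)$ with dimensions $w_\alpha$. For
$\alpha\subseteq\beta$, an isotypic summand for $T^\alpha$ is the sum of the
isotypic summands for $T^\beta$ which lie over it. So these maps are strictly
natural in $\alpha$. Let $G_w(\alpha)$ be the component of
$\Omega^\infty(ku\wedge(S_\alpha)_+)$ given by $w_\alpha\in\Z\{S_\alpha\}$. We
have constructed a map of diagrams
\begin{equation}\label{scan}
F_w\lra G_w,\qquad\text{given at $\alpha$ by}\quad
\prod_{\chi\in S_\alpha}BU(w_\alpha(\chi))\lra\prod_{\chi\in S_\alpha}BU .
\end{equation}

The map $h\colon ku_0(D(S))\to H_0(D(S))=\lim\Z\{S_\alpha\}$ records the
component at each face. Thus $\holim G_w$ is a union of components of
$\Omega^\infty(ku\wedge D(S))$, and
\begin{equation}\label{components}
\pi_0\holim G_w=\{x\in ku_0(D(S)):h(x)=w\}.
\end{equation}
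Put $ku^\wedge=\prod_pku^\wedge_p$. The space $G_w(\alpha)^\wedge$ is naturally
equivalent to the component of $w_\alpha$ in
$\Omega^\infty(ku^\wedge\wedge(S_\alpha)_+)$. As $D(S)$ is finite, the same
argument gives
\begin{equation}\label{completed}
\pi_0\holim G_w^\wedge=\{x\in ku_0(D(S))\otimes\Zh:h(x)=w\}.
\end{equation}
By Proposition \ref{holim}, the map \eqref{scan} and its completion induce maps
$\kappa$ and $\hat\kappa$ from $\Vect_w^T(Z_K)$ and $\Vect_w(DJ(K))$ to the sets
\eqref{components} and \eqref{completed}. They are compatible with the Borel
construction.

\begin{lem}\label{additive}
For bundles whose spectral complexes lie in $S$, the invariants $\kappa$ and
$\hat\kappa$ take direct sums to sums.
\end{lem}

\begin{proof}
Choose an equivariant isometry $\cU\oplus\cU\to\cU$. It induces a map of diagrams
$F_w\times F_{w'}\to F_{w+w'}$, which represents the direct sum, and a compatible
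map of $\Gamma$-spaces $\cC\times\cC\to\cC$. On each factor the latter is induced
by an isometric embedding $\cU\to\cU$, and is therefore homotopic to the
identity. Hence it induces the addition of $ku$. This proves the claim for
$\kappa$.

The two resulting maps $ET\times_T(\Gr_r(\cU)\times\Gr_{r'}(\cU))\to BU(r+r')$
classify the same bundle. A homotopy between them shows, naturally in $\alpha$,
that the sum on the diagrams $F_w$ is compatible with the Whitney sum on the
diagrams $M_w$. The claim for $\hat\kappa$ follows by completion.
\end{proof}

Next we construct the weight systems of Theorem \ref{universal}. By a closed
oriented pseudomanifold we mean a finite pure simplicial complex with coherently
oriented facets, in which each face of codimension one lies in exactly two
facets. We use a variant of Alexander's branched covering of the sphere
\cite{alexander}.

\begin{lem}\label{alexander}
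Let $X$ be a closed oriented pseudomanifold of dimension $n-1\geq1$. There is a
weight system $w_X$ of rank at least $2$ on $K=\partial\Delta[n+1]$ such that
$S(w_X)$ is a subdivision of $X$, $[w_X]=[X]$, and $S(w_X)$ has no vertex of the
form $(i,0)$.
\end{lem}

\begin{proof}
In the barycentric subdivision of $X$ we give the barycenter of a face with $i$
vertices the color $i\in[n]$. Call a facet positive if the order of the colors
agrees with its orientation, and negative otherwise. Adjacent facets have
opposite signs. We subdivide each negative facet by coning its boundary to a new
vertex of color $n+1$. The colors define a non degenerate map from the resulting
complex $X'$ to $K$.

The two facets of $X'$ which contain a given face of codimension one have
different images in $K$. Indeed, if the face contains no new vertex and misses
the color $i\in[n]$, then the two opposite vertices have the colors $i$ and
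$n+1$. If it contains a new vertex, then they are two different vertices of one
negative facet.

Let $\chi$ be a face of $X'$ over $\alpha\in K$, and choose a facet
$\beta\supseteq\alpha$ of $K$. Let $w_\alpha(\chi)$ be the number of facets over
$\beta$ which contain $\chi$. Any two choices of $\beta$ share a face of
codimension one containing $\alpha$. Crossing the faces over it is a bijection
between the two sets of facets being counted. So $w_\alpha(\chi)$ is independent
of $\beta$. It follows that these numbers are positive and satisfy the
compatibility condition.

We label the vertices of each color by distinct nonzero integers. This turns each
face over $\alpha$ into an element of $\Z^\alpha$, and defines a weight system
$w_X$ with $S(w_X)=X'$. Its rank is the number of positive facets, which is at
least $2$. Orient $K$ by the ordered facet $[n]$. The cycle $[w_X]$ then agrees
with $[X]$ on the positive facets. Every facet of $X'$ is joined to a positive
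one by a chain of adjacent facets, so the two cycles are equal.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{mainproof}

We first give the classification for arbitrary complexes.

\begin{thm}\label{general}
Let $K$ be a finite complex of dimension $n-1$, let $S$ be a complex over $K$,
and let $w$ be a weight system with $S(w)\subseteq S$. Consider the maps
\begin{align*}
\kappa\colon \Vect^T_w(Z_K)&\lra \{x\in ku_0(D(S)): h(x)=w\},\\
\hat\kappa\colon \Vect_w(DJ(K))&\lra \{x\in ku_0(D(S))\otimes\Zh: h(x)=w\}.
\end{align*}
\begin{enumerate}
\item[(i)] If $2w_\alpha(\chi)\geq n-|\alpha|$ for all $\alpha\in K$ and
$\chi\in S_\alpha$, both are bijective.
\item[(ii)] If $2w_\alpha(\chi)\geq n-|\alpha|-1$ for all $\alpha\in K$ and
$\chi\in S_\alpha$, both are surjective.
\end{enumerate}
\end{thm}

\begin{proof}
The map $BU(k)\to BU$ is $(2k+1)$-connected, and so is its completion. Hence
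Lemma \ref{connectivity} applies to the map \eqref{scan} and to its completion,
with $j=1$ in case (i) and $j=0$ in case (ii). A $1$-connected map is bijective
on components and a $0$-connected map is surjective on components. The theorem
now follows from Proposition \ref{holim}, \eqref{components} and
\eqref{completed}.
\end{proof}

The cokernel of $h$ is finitely generated and so embeds in its tensor product
with $\Zh$. Thus the two targets are either both empty or both nonempty. In the
second case they are torsors under $\ker h$ and $(\ker h)\otimes\Zh$.

It remains to identify $D(S)$ when $K$ is a sphere. For a diagram $Y$ of spectra,
let $C(Y)$ be the homotopy cofiber of
$$
\hocolim_{\alpha\neq\emptyset}Y(\alpha)\lra Y(\emptyset).
$$

\begin{lem}\label{duality}
If $K$ is an oriented triangulated $(n-1)$-sphere, there is a natural equivalence
$\holim Y\simeq\Sigma^{-n}C(Y)$.
\end{lem}

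\begin{proof}
Both $\holim$ and $C$ preserve cofiber sequences. For a spectrum $E$ and a face
$\beta$, let $E_\beta$ be the diagram which is constant with value $E$ on the
faces of $\beta$ and trivial elsewhere. A map $E_\beta\to Y$ is the same as a map
$E\to Y(\beta)$.

The homotopy limit of $E_\beta$ is the spectrum of pointed maps from $P/P^\beta$
to $E$, where $P^\beta$ is the order complex of the faces not contained in
$\beta$. For $\beta=\emptyset$ we have $P/P^\beta=S^n$, and so
$\holim E_\emptyset\simeq\Sigma^{-n}E$. For $\beta\neq\emptyset$ the space
$P^\beta$ is a deformation retract of $|K|\setminus|\beta|$, which is acyclic by
Alexander duality. Since $P$ is contractible, $\holim E_\beta$ is trivial in this
case. So is $C(E_\beta)$, because $|\beta|$ is contractible.

The map $Y(\emptyset)\to C(Y)$, with the null homotopies given by the cofiber,
defines a natural map of diagrams $Y\to C(Y)_\emptyset$. It becomes an
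equivalence after applying $C$. It therefore suffices to show that
$\holim Y'$ is trivial whenever $C(Y')$ is trivial.

We use induction on a subcomplex $L\subseteq K$ outside of which $Y'$ is trivial.
If $L=\{\emptyset\}$, then $Y'(\emptyset)\simeq C(Y')$ and the whole diagram is
trivial. Otherwise choose a maximal face $\beta$ of $L$, and let $Y''$ be the
cofiber of $Y'(\beta)_\beta\to Y'$. By the second paragraph, the map $Y'\to Y''$
induces equivalences on $C$ and on $\holim$. The diagram $Y''$ is trivial outside
$L\setminus\{\beta\}$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The homotopy colimit of the sets $S_\alpha$ over the nonempty faces of $K$ is the
barycentric subdivision of $S$, and $S_\emptyset$ is a point. By Lemma
\ref{duality}, $\Sigma^{n-1}D(S)$ is the fiber of
$\Sigma^\infty|S|_+\to\Sigma^\infty S^0$. This gives isomorphisms
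$$
ku_0(D(S))\cong\rku_{n-1}(S),\qquad H_0(D(S))\cong H_{n-1}(S),
$$
which are compatible with $h$.

We check that the second one takes $w$ to $[w]$. Let $\beta$ be a facet of $K$
and let $\chi\in S_\beta$. The coefficient of $\chi$ defines a map from the
diagram $\Z\{S_\alpha\}$ to the diagram which is $\Z$ at $\beta$ and zero
elsewhere. On homotopy colimits it induces the map which reads off the
coefficient of the simplex $\chi$ in a cycle. By the naturality in Lemma
\ref{duality}, the cycle belonging to $w$ has the coefficient
$\epsilon_\beta w_\beta(\chi)$ at $\chi$, where the sign $\epsilon_\beta$ depends
only on $\beta$. For the trivial weight system of rank one we have $S=K$. Hence
these signs form an orientation of $K$, and after a global change of sign it is
the given one.

Parts (i) and (ii) are now special cases of Theorem \ref{general}. Part (iii)
follows from (i) and Lemma \ref{additive}, since $(n+1)w$ is stable and has the
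same spectral complex as $w$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{quasitoric}]
A weight system of rank one is given by a character of $T$. In this case
$S(w)\cong K$, the diagram $F_w$ is equivalent to the constant diagram $BU(1)$,
and both sets of bundles have exactly one element. So we may assume that
$r\geq2$. Then $w$ is stable for $n\leq3$ and almost stable for $n=4$.

Consider the Atiyah-Hirzebruch spectral sequence for $\rku_*(S)$. It collapses
rationally. For $n\leq4$, the only possible differential on $H_{n-1}(S)$ is
$H_3(S)\to\widetilde H_0(S)$, and it vanishes because its target is torsion free.
So $h$ is onto, which proves (i). For $n=3$ the kernel of $h$ is
$\widetilde H_0(S)\cong\Z^{s-1}$, which proves (ii). In general
$(\ker h)\otimes\Q\cong\bigoplus_{j\geq1}\widetilde H_{n-1-2j}(S;\Q)$, which
proves (iii).
\end{proof}

\begin{exa}\label{sharp}
Let $K$ be an $(n-1)$-sphere. Let $w$ consist of $k\geq 1$ copies of the character
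$(1,\dots,1)$ of $T$ and $l\geq n$ copies of the trivial character. Then $S(w)$ is
the disjoint union of two copies of $K$, and $\ker h\cong\pi_{n-1}(ku)$. Up to
equivalence, $F_w$ is constant with value $BU(k)\times BU(l)$ on the nonempty
faces, and has the value $BU(k+l)$ at the empty face. So a bundle is given by a
splitting of the trivial bundle $\C^{k+l}$ over $|K|$, and
$$
\Vect^T_w(Z_K)\cong\pi_{n-1}\Gr_k(\C^{k+l})\cong\pi_{n-1}BU(k).
$$
If $2k=n-2$ and $k\geq2$, this group is $\Z/k!$ by a theorem of Bott, whereas
$\ker h=0$. So $\kappa$ is not injective. If $2k=n-3$, the group is finite,
whereas $\ker h\cong\Z$. So $\kappa$ is not surjective. In these two cases the
inequalities required in Theorem \ref{main}(i) and (ii), respectively, fail by
exactly one.
\end{exa}

\section{Proof of Theorems \ref{universal} and \ref{splitting}}
\label{applications}

\begin{proof}[Proof of Theorem \ref{universal}]
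We take $w_X$ from Lemma \ref{alexander}.

(i) Since $2k\geq n-1$ and $w_X$ has rank at least $2$, the weight system $kw_X$
is stable. A spin$^c$ structure determines a fundamental class in $ku_{n-1}(X)$
\cite{abs}, and hence a Poincar\'e duality isomorphism
$K^0(X)=ku^0(X)\cong ku_{n-1}(X)$. Under this isomorphism $h$ is the rank and the
map to $ku_{n-1}(\mathrm{pt})$ is the index of the twisted Dirac operator, which
is zero if $\dim X$ is odd. As $2k\geq\dim X$, every class of rank $k$ in
$K^0(X)$ is represented by a unique vector bundle. Now apply Theorem
\ref{main}(i).

For the other two parts, suppose that $c(w_X)^k$ is the total Chern class of a
bundle over $DJ(K)$. The characters in $w_X$ are nontrivial on all nonempty
faces. By unique factorization, the weight system of the bundle is the sum of
$kw_X$ and some copies of the trivial character. Its spectral complex is
$S(w_X)$, or the disjoint union of $S(w_X)$ and a copy of $K$. The invariant
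$\hat\kappa$ is defined in every rank. By the observation following Theorem
\ref{general}, we conclude that $k[X]$ lies in the image of
$h\colon ku_{n-1}(X)\to H_{n-1}(X)$.

(ii) Let $U$ be the Thom class of the stable normal bundle $\nu$ of $X$. By
Atiyah duality, $kU$ lifts to $ku$-cohomology. The first $k$-invariant of $ku$ is
the integral operation $\beta Sq^2$, which sends $U$ to $W_3(\nu)U$. So
$kW_3(\nu)=0$. If $k$ is odd, it follows that $W_3(X)=W_3(\nu)=0$. Then $X$ has a
spin$^c$ structure.

(iii) We adapt an example of Thom \cite{thom}. The Milnor operation $Q_1$ is a
derivation, and it annihilates the generator of $H^0(ku;\Z/p)$
\cite[Part III, Section 16]{adams}. Consequently $\langle Q_1y,z\rangle=0$ for
every mod $p$ cohomology class $y$ and every $z$ in the image of $h$.

Let $a_1,a_2$ be the standard generators of $H^1(B\Z/p\times B\Z/p;\Z/p)$ and let
$t_1,t_2$ be their Bocksteins. The class $Q_1(a_1a_2)=t_1^pa_2-a_1t_2^p$ has
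degree $2p+1$ and has the nonzero Bockstein $t_1^pt_2-t_1t_2^p$. A mod $p$ class
which vanishes on all integral homology classes is the reduction of an integral
class, and so has zero Bockstein. Hence $Q_1(a_1a_2)$ is nonzero on some integral
homology class.

We take the product of this homology class with the fundamental class of a torus
of dimension $n-2p-2$, and represent the result by a map from a closed oriented
pseudomanifold $X$. Let $y$ be the pullback to $X$ of the product of $a_1a_2$
with the top cohomology class of the torus. Then $\langle Q_1y,[X]\rangle\neq0$.
So $k[X]$ can lie in the image of $h$ only if $p$ divides $k$.
\end{proof}

An algebraic toric vector bundle over $\C P^n$ is in particular an equivariant
topological bundle. The weight systems excluded by (ii) and (iii) are therefore
not realized algebraically either.

\begin{proof}[Proof of Theorem \ref{splitting}]
(i) We may assume that $w$ has positive rank. Put $S=S(w)$, and consider the
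Atiyah-Hirzebruch spectral sequence for the stable homotopy of $D(S)$. The
differentials on $H_0(D(S))$ take values in subquotients of the groups
$H_{-j-1}(D(S);\pi_j^s)$ with $1\leq j\leq n-1$. These stable stems are finite.
With
$$
N=n\prod_{j=1}^{n-1}|\pi_j^s|,
$$
the class $Nw$ therefore lifts to $\pi_0(D(S))$, and hence to $ku_0(D(S))$. Since
$Nw$ is stable, Theorem \ref{general} provides the bundle.

(ii) Let $w$ be the weight system of $\xi$. Choose a finite set $A\subset\Z$
which contains $0$ and all values of the characters occurring in $w$. Let $S$ be
the complex over $K$ with $S_\alpha=A^\alpha$. We write
$\Z\{A\}=\Z\{0\}\oplus I$, where $I$ is the kernel of the augmentation. Then
$$
\Z\{A^\alpha\}=\bigoplus_{\beta\subseteq\alpha}I^{\otimes\beta},
$$
and restriction to a smaller face is the projection onto the corresponding
summands. So the diagram $\Z\{S_\alpha\}$ is a direct sum, over $\beta\in K$, of
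diagrams which are constant on the faces containing $\beta$ and zero elsewhere.
The higher limits of such a diagram are the higher cohomology groups of the cone
$P_\beta$, and they vanish.

The homology of $D(S)$ is thus the free group
$\bigoplus_{\beta\in K}I^{\otimes\beta}$, concentrated in degree zero. This has
two consequences. First, $D(S)$ is a wedge of $0$-spheres, so that $h$ is an
isomorphism. Second, the map $\Z\{A^m\}\to H_0(D(S))$ is onto.

An element of $A^m$ is a character of $T$ and defines a line bundle over $DJ(K)$.
Hence there are sums $\eta$ and $\eta'$ of such line bundles for which
$\xi\oplus\eta$ and $\eta'$ have the same weight system. We add $n$ copies of
every line bundle in $A^m$ to both $\eta$ and $\eta'$. Then Theorem
\ref{general}(i) applies. As $h$ is injective, $\xi\oplus\eta\cong\eta'$.

It follows that the representation ring $R(T)=\Z[x_1^{\pm1},\dots,x_m^{\pm1}]$
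maps onto the Grothendieck ring. The same argument shows that two sums of line
bundles have the same class if and only if they have the same weight system. The
kernel therefore consists of the virtual characters which vanish on every
$T^\alpha$, $\alpha\in K$. By the decomposition above, with $A=\Z$, this kernel
is $\bigoplus_{\mu\notin K}I^{\otimes\mu}$. That is the stated ideal.

(iii) The line bundles $L_\chi$ over $DJ(K)$ are classified by the elements
$\chi\in\Z^m$. Such an element is a simplicial section of $S=S(w)$ precisely if
$\chi|_\alpha\in S_\alpha$ for all $\alpha\in K$. This holds if $L_\chi$ splits
off $\xi$.

Conversely, let $\chi$ be a section, and let $u$ be the weight system of
$L_\chi$. Then $w-u$ is a weight system. Because the inequalities for $w$ are
strict, it satisfies the hypothesis of Theorem \ref{general}(ii) with respect to
$S$. So there is a bundle $\zeta$ with weight system $w-u$ and
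$\hat\kappa(\zeta)=\hat\kappa(\xi)-\hat\kappa(L_\chi)$. By Lemma \ref{additive}
and Theorem \ref{general}(i), $\xi\cong L_\chi\oplus\zeta$.
\end{proof}

\begin{exa}\label{colorings}
Let $q\geq n$. Put $w_\alpha(\chi)=(q-|\alpha|)!$ if $\chi$ is an injection
$\alpha\to[q]$, and $w_\alpha(\chi)=0$ otherwise. This is a weight system of rank
$q!$, and the sections of its spectral complex are the $q$-colorings of $K$. With
$N$ as in the last proof, $Nw$ is realized and satisfies \eqref{range} strictly.
For every bundle over $DJ(K)$ with this weight system, the line bundles which
split off correspond bijectively to the $q$-colorings of $K$. Their number is the
value at $q$ of the chromatic polynomial of the $1$-skeleton of $K$.
\end{exa}

\end{document}
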